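\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amsmath, amssymb}
\usepackage{parskip}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{question*}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{The Genus of Multiples of a Homology Class in an Amenable Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an amenable group, the minimal genus of the $n$th multiple of a second homology class is $o(n)$, and so is the commutator length of the $n$th power of a commutator. We prove that neither estimate can be improved: in two-generated elementary amenable groups, both quantities can exceed any given sublinear function. In particular, the bq-dichotomy fails for finitely generated amenable groups.
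\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a group $G$ and a class $\alpha \in H_2(G;\Z)$, let $\genus(\alpha)$ be the least genus of a closed connected oriented surface that maps to $K(G,1)$ and represents $\alpha$. For $g \in [G,G]$, let $\cl(g)$ be the least number of commutators with product $g$. When $G$ is amenable its bounded cohomology vanishes, and so $\genus(n\alpha) = o(n)$ and $\cl(g^n) = o(n)$ (see \cite{Gromov, Bavard, Calegari}). The proof gives no rate of decay, which leaves the following problem.

\begin{question*}
How fast can $\genus(n\alpha)$ and $\cl(g^n)$ grow in an amenable group? Must they be bounded?
\end{question*}

Boundedness would follow from the \emph{bq-dichotomy} of Brandenbursky, Gal, K\k{e}dra and Marcinkowski \cite{BGKM}. A finitely generated group satisfies this dichotomy if each cyclic subgroup is either bounded in the bi-invariant word metric or detected by a homogeneous quasimorphism. Those authors prove it for many groups, including nilpotent groups and lattices in simply connected solvable Lie groups, and they ask how far it extends.

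Commutator length is bounded on the whole commutator subgroup for finitely generated solvable groups of derived length three \cite{Rhemtulla} and for the Grigorchuk group \cite{BGL}. For finite groups, Nikolov and Segal \cite{NS} give a bound that depends only on the number of generators. In the other direction, Muranov \cite{Muranov07, Muranov10} used small cancellation theory to find simple groups in which $\cl(g^n)$ is unbounded but $o(n)$. Further groups with unbounded commutator length and vanishing stable commutator length appear in \cite{Mimura, CFH}. None of these constructions is known to produce an amenable group.

We show that amenability imposes no bound better than $o(n)$.

\begin{theorem}
\label{thm:main}
Let $f : \mathbb{N} \to \R$ satisfy $f(n) = o(n)$. There are a two-generated elementary amenable group $G$ and a class $\alpha \in H_2(G;\Z)$ such that $\genus(n\alpha) \ge f(n)$ for all large $n$.
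\end{theorem}

Passing to a central extension gives the corresponding statement for commutator length.

\begin{corollary}
\label{cor:cl}
For $f$ as above, there is an elementary amenable group generated by two elements $a,b$ in which $\cl([a,b]^n) \ge f(n)$ for all large $n$. In particular, there are finitely generated amenable groups that do not satisfy the bq-dichotomy.
\end{corollary}

The proof builds amenable groups that a surface of bounded genus cannot tell apart from groups acting on trees. Results of this kind for small cancellation quotients are proved in \cite{CFH} by other methods. We argue by induction on the complexity of the surface. Given a map to a group that surjects onto $\Z$, we cut the surface along the preimage of a fiber, so that the pieces map to the kernel. Zemke \cite{Zemke} uses this cut, when the kernel is abelian, to find simple loops with trivial image. Our kernels are unions of larger and larger ``windows'', as in the elementary amenable lacunary hyperbolic groups of Olshanskii, Osin and Sapir \cite{OOS}. Their windows are finite. Ours are infinite, and are supplied by the inductive hypothesis.

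Section \ref{sec:defs} fixes notation and recalls how to cut a surface that maps to an HNN extension. The amenable groups that we need are constructed in Section \ref{sec:functors}, and the induction is carried out in Section \ref{sec:lifting}. In Section \ref{sec:kneser} we deduce that Kneser's degree inequality survives, up to any given degree, in an amenable quotient of a surface group. Section \ref{sec:growth} assembles these quotients to prove Theorem \ref{thm:main} and Corollary \ref{cor:cl}, and closes with an application to Cartesian products.

\section{Definitions}
\label{sec:defs}

The \emph{elementary amenable} groups form the smallest class that contains the finite and the abelian groups and is closed under subgroups, quotients, extensions and directed unions. We write $F(X)$ for the free group on a set $X$, whose elements are called \emph{letters}.

All surfaces are compact and oriented. We write $\chi_-(Y)$ for the sum of $\max(0,-\chi)$ over the components of $Y$. We will use Kneser's inequality \cite{Kneser}: if $(Y,\partial Y) \to (Y',\partial Y')$ is a map of degree $d$ between connected surfaces, then $\chi_-(Y) \ge |d|\,\chi_-(Y')$. (The case with boundary follows from the closed case by doubling.)

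The \emph{complexity} of a connected surface $Y$ of genus $g$ with $b$ boundary circles is $\kappa(Y) = 3g+b$.

\begin{lemma}
\label{lem:complexity}
Let $Z$ be a connected $\pi_1$-injective subsurface of a connected surface $Y \ne S^2$. Then $\kappa(Z) \le \kappa(Y)$, and if equality holds then $\pi_1 Z \to \pi_1 Y$ is onto.
\end{lemma}

\begin{proof}
This is clear if $Z$ is a disc. Otherwise push $Z$ into the interior of $Y$ and attach the complementary components one at a time. None of them is a disc. A component of genus $g$, with $j \ge 1$ circles on $\partial Z$ and $k$ other boundary circles, adds $3g+2j+k-3$ to the complexity. This is zero for a collar of a circle of $\partial Y$, and is positive in every other case.
\end{proof}

\subsection{Cutting Along Bands}

Let $Y$ be connected. If $\partial Y \ne \emptyset$, let $P$ be a finite subset of $\partial Y$ that meets every boundary circle. If $Y$ is closed, let $P$ be a point. We write $\Pi(Y,P)$ for the fundamental groupoid, and call its elements \emph{paths}. The points of $P$ divide $\partial Y$ into oriented \emph{arcs}.

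A \emph{band} in $Y$ is either a rectangle that meets $\partial Y$ in two arcs (its \emph{ends}), or an annulus in the interior whose core is not nullhomotopic. Each band has two \emph{sides}, parallel to its core. Given disjoint bands, we enlarge $P$ to a set $P^+$ by adding a point on each side of each annulus, and we join these two points across the annulus. These joining paths and the ends of the rectangles are called \emph{crossings}. The closures of the components of the complement of the bands are called \emph{pieces}. Pieces are $\pi_1$-injective.

By van Kampen's theorem, $\Pi(Y,P^+)$ is generated by the groupoids of the pieces and by the crossings, with one relation for each band. The relation says that the crossings conjugate one side to the other.

\begin{lemma}
\label{lem:cut}
Let $G$ be an HNN extension of $G_0$ with stable letters $s_1, \dots, s_r$, and let $h : \Pi(Y,P) \to G$ be a homomorphism. Suppose that $h$ sends each arc either into $G_0$ or to some $s_i^{\pm 1}$, and that the arcs of the second kind are disjoint closed intervals. Then there are disjoint bands, each with a type $i \in \{1,\dots,r\}$, and an extension of $h$ to $\Pi(Y,P^+)$, such that:
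\begin{enumerate}
\item the ends of the rectangles are the arcs of the second kind;
\item $h$ sends every path in a piece into $G_0$;
\item for a band of type $i$, $h$ sends the crossings (all directed from one side to the other) to $s_i$, and sends the sides into the two subgroups conjugated by $s_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the usual transversality argument (see \cite{ScottWall}). Realize $h$ by a map to the aspherical graph of spaces for $G$, so that arcs of the first kind lie in the vertex space and each arc of the second kind crosses one edge cylinder. Make the map transverse, rel boundary, to the middles of the cylinders. Nullhomotopic circles in the preimage can be removed, innermost first, because the edge groups inject and the spaces are aspherical. Thicken what remains to bands, and homotope the new points and crossings to the basepoint and to the loops $s_i$.
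\end{proof}

\section{Amenable Quotients of Free Groups}
\label{sec:functors}

A \emph{letter map} is a function $X \to X' \cup \{1\}$. It induces a homomorphism $F(X) \to F(X')$. A \emph{functor} $W$ will mean a choice of quotient $W(X)$ of $F(X)$ for each set $X$, such that every letter map induces a homomorphism $W(X) \to W(X')$. We use the same word for a choice of quotient $W(X_1, \dots, X_N)$ of $F(X_1 \sqcup \dots \sqcup X_N)$ that is natural for letter maps in each variable. An inclusion of sets induces a split injection of groups, and a group that acts on $X$ also acts on $W(X)$.

A functor $W$ of one variable is \emph{admissible} if $W(\{x\}) \cong \Z$ and, for each finite set $X$, the group $W(X)$ is elementary amenable and is residually a finite $p$-group for every prime $p$. In this case $W(X)$ is elementary amenable for all $X$. We say that $W$ \emph{covers} $W'$ if $F(X) \to W'(X)$ always factors through $W(X)$. A quotient of $F(X)$ is \emph{$\ell$-fine} if every homomorphism from $F(X)$ to a $2$-group of order at most $\ell$ factors through it, and a functor is $\ell$-fine if all of its values are.

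For example, let $\mathrm{Nil}_\ell(X)$ be the free nilpotent group of class $\ell$. This functor is $\ell$-fine, and it is admissible because finitely generated torsion-free nilpotent groups are residually $p$ for every $p$ \cite{Gruenberg}. By the Magnus expansion, no nontrivial word of length at most $\ell$ dies in $\mathrm{Nil}_\ell(X)$.

\subsection{Good Actions}

Let $\pi$ be a group. A $\pi$-set $X$ is \emph{good} if, for every prime $p$, any two points of $X$ are separated by an equivariant map to a finite set on which $\pi$ acts through a $p$-group. Trivial actions are good. Goodness passes to subgroups, invariant subsets, finite products and finite disjoint unions.

\begin{lemma}
\label{lem:good}
\leavevmode
\begin{enumerate}
\item If $\pi$ is finitely generated, $X$ is good, and $x \in X$ is not fixed by $\pi$, then some surjection $\pi \to \Z$ kills the stabilizer of $x$.
\item If $G$ is finitely generated and residually $p$ for every $p$, and $C$ is a retract of $G$, then $G/C$ is a good $G$-set.
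\item Let $X_1, \dots, X_N$ be good $\pi$-sets. Let $G$ be the value on these sets of a functor whose values on finite sets are residually $p$ for every $p$. Let $C \le G$ be generated by some (possibly none) of the $X_i$. Then $G/C$ is a good $(G \rtimes \pi)$-set.
\item If $W$ is admissible, $X$ is a good $\pi$-set, and $\pi$ is residually $p$ for every $p$, then so is $W(X) \rtimes \pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $p$, the stabilizer maps to a proper subgroup of a finite $p$-quotient of $\pi$, and so lies in a normal subgroup of index $p$. The quotient of $H_1(\pi)$ by the image of the stabilizer is therefore a finitely generated abelian group that maps onto every $\Z/p$. Hence it maps onto $\Z$.

(2) Let $r$ be the retraction and let $g \notin C$, so that $g \ne r(g)$. These two elements remain distinct in the quotient $\bar G$ by some verbal subgroup of $p$-power index. Since $r$ descends to $\bar G$ and fixes the image $\bar C$ of $C$ pointwise, the image of $g$ is not in $\bar C$. Thus the sets $\bar G/\bar C$ separate the points of $G/C$.

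(3) Killing the other letters gives a retraction $r$ onto $C$. Let $g \notin C$, and choose a word for $g$. There are equivariant maps from the $X_i$ to finite sets $\bar X_i$, on which $\pi$ acts through a finite $p$-group $\bar\pi$, that are injective on the letters of this word. By naturality, $g$ and $r(g)$ remain distinct in the value of the functor on the $\bar X_i$. Now argue as in (2), noting that $\bar G \rtimes \bar\pi$ is a $p$-group acting on $\bar G/\bar C$.

(4) An element outside $W(X)$ survives in $\pi$. A nontrivial element of $W(X)$ acts nontrivially on the set $W(X)$, which is good by (3).
\end{proof}

Given admissible functors $W$ and $W'$, let $W'(X)$ act on $W'(X) \times X$ by left multiplication in the first coordinate. In analogy with the Magnus embedding, define
\[
(W \circ W')(X) \le W\big(W'(X) \times X\big) \rtimes W'(X)
\]
to be the image of $F(X)$ under $x \mapsto (1,x) \cdot x$. This is a functor, and it is admissible by Lemma \ref{lem:good}(3) and (4). It covers $W'$, and the letter map $(w,x) \mapsto x$ shows that it covers $W$. So finitely many admissible functors are always covered by a single one.

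\subsection{Windows}
\label{sec:windows}

Fix an admissible functor $W$. We define functors $V(X_1, \dots, X_N)$ by induction on $N$, in such a way that deleting an empty entry does not change the group. Let $V() = 1$ and $V(X_1) = W(X_1)$. For $N \ge 2$ put
\[
A = V(X_1, \dots, X_{N-1}), \qquad B = V(X_2, \dots, X_N), \qquad C = V(X_2, \dots, X_{N-1}).
\]
Then $C$ is a retract of both $A$ and $B$. Let $H = A *_C B$. Killing $X_N$ or $X_1$ gives retractions $r_A : H \to A$ and $r_B : H \to B$. Let $\Gamma$ be the image of $H$ in $A \times B$. It contains copies of $A$, $B$ and $C$, and $r_A$ and $r_B$ factor through it. Let $X' = \Gamma/C$, and let $s \in X'$ be the trivial coset. Since $s$ commutes with $C$ in $F(X') \rtimes \Gamma$, there is a homomorphism
\[
\iota : H \to F(X') \rtimes \Gamma, \qquad \iota(a) = a \ \ (a \in A), \qquad \iota(b) = sbs^{-1} \ \ (b \in B).
\]
We define $V(X_1, \dots, X_N)$ to be the image of $H$ in $W(X') \rtimes \Gamma$.

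Each step of this construction is natural for letter maps. If $X_1$ is empty then $H = B$, and $V(X_1,\dots,X_N)$ equals $B$ because $r_B$ factors through it. The case of $X_N$ is symmetric. If some other $X_i$ is empty, then by induction deleting it does not change $A$, $B$ or $C$, and so does not change the result. This completes the definition. When the $X_i$ are finite, induction and Lemma \ref{lem:good}(3) and (4) show that $V(X_1, \dots, X_N)$ is elementary amenable and residually $p$ for every $p$.

We will need a way to return from $F(X') \rtimes \Gamma$ to $H$. Suppose that a group $\pi_0$ acts on each $X_i$, and write $\hat H = H \rtimes \pi_0$, and likewise $\hat A$, $\hat B$, $\hat C$, $\hat\Gamma$. Then $\iota$ extends to $\hat H \to F(X') \rtimes \hat\Gamma$. Call an element of the target \emph{even} if its $F(X')$-part has even length.

\begin{lemma}
\label{lem:retract}
\leavevmode
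\begin{enumerate}
\item There is a homomorphism $r$ from the even subgroup of $F(X') \rtimes \hat\Gamma$ to $\hat H$ that commutes with the projections to $\pi_0$ and satisfies $r\iota = \mathrm{id}$.
\item For each homomorphism $f : H \to Q$ there is a homomorphism
\[
\Theta_f : F(X') \rtimes \Gamma \to (Q \times Q) \rtimes \Z/2
\]
that sends each even element $w$ to a pair with first coordinate $f(r(w))$.
\item If $W$ is $2\ell^2$-fine, then every $V(X_1, \dots, X_N)$ is $\ell$-fine.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $F(X') \rtimes \hat\Gamma$ is obtained from $\hat\Gamma$ by adjoining a stable letter $s$ that centralizes $\hat C$. Extend $r_A$ and $r_B$ by the identity on $\pi_0$. They agree on $\hat C$, so we may define
\[
\Theta : F(X') \rtimes \hat\Gamma \to (\hat H \times \hat H) \rtimes \Z/2
\]
by sending $\gamma \in \hat\Gamma$ to $(r_A\gamma, r_B\gamma)$ and $s$ to the involution that swaps the factors. Even elements go to $\hat H \times \hat H$, and we let $r$ be the first coordinate. Then $r\iota(a) = r_A(a) = a$ for $a \in \hat A$, and $r\iota(b) = r_B(b) = b$ for $b \in \hat B$. This proves (1), and applying $f$ to both coordinates of $\Theta$ proves (2).

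For (3) we may assume that $N \ge 2$. By induction, a homomorphism $f$ from the free group to a $2$-group $Q$ of order at most $\ell$ factors through $A$ and $B$, and hence through $H$. The map $\Theta_f$ factors through $W(X') \rtimes \Gamma$, so $f = fr\iota$ factors through $V(X_1, \dots, X_N)$.
\end{proof}

A \emph{grading} of $X$ is a partition $X = \bigsqcup_{i \in \Z} X_i$, with empty parts allowed. Given a grading, let $L_N$ be the quotient of $F(X)$ by the relations of all the groups $V(X_{i+1}, \dots, X_{i+N})$, $i \in \Z$. There are surjections
\[
F(X) = L_0 \to L_1 \to L_2 \to \cdots,
\]
and we let $L_\infty$ be the direct limit. For $N \ge 1$, comparing presentations shows that $L_N$ is the amalgam along a line of the groups $V(X_{i+1}, \dots, X_{i+N})$ over their subgroups $V(X_{i+2}, \dots, X_{i+N})$.

Finally, let $W^\sharp(X)$ be the quotient of $F(X)$ by the words that die in $L_\infty$ for every grading of $X$. Gradings can be pulled back along letter maps (put the killed letters in $X_0$), so $W^\sharp$ is a functor. The constant grading shows that it covers $W$. If $X$ is finite then, since empty entries can be deleted, $W^\sharp(X)$ embeds in the product of the groups $V(X_1, \dots, X_N)$ over the finitely many ordered partitions of $X$ into nonempty sets. Hence $W^\sharp$ is admissible.

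\section{Extension Problems on Surfaces}
\label{sec:lifting}

A \emph{problem} consists of the following data:
\begin{itemize}
\item a connected surface $Y$ with nonempty boundary, and a set $P$ as in Section \ref{sec:defs};
\item a group $\pi$, a good $\pi$-set $X$, and a homomorphism $\rho : \Pi(Y,P) \to \pi$;
\item a word $c_\alpha \in F(X)$ for each arc $\alpha$.
\end{itemize}
Its \emph{complexity} is $\kappa(Y)$, its \emph{length} is the sum of the lengths of the $c_\alpha$, and the \emph{value} of the arc $\alpha$ is $c_\alpha\rho(\alpha) \in F(X) \rtimes \pi$. Let $G$ be a quotient of $F(X)$ on which $\pi$ acts. A \emph{solution in $G$} is a function $u : \Pi(Y,P) \to G$ such that $h(\gamma) = u(\gamma)\rho(\gamma)$ defines a homomorphism to $G \rtimes \pi$, and $u(\alpha) = c_\alpha$ in $G$ for each arc $\alpha$.

We want to replace a solution in an amenable group by a solution in $F(X)$, while retaining a finite amount of information. A \emph{test of order at most $\ell$} is an expression
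\[
\Phi(u) = q_0\, f_1(u(\gamma_1))\, q_1 \cdots f_k(u(\gamma_k))\, q_k,
\]
where the $q_j$ lie in a $2$-group $Q$ of order at most $\ell$, the $\gamma_j$ are paths, and the $f_j : F(X) \to Q$ are homomorphisms. There is no bound on $k$, and no equivariance is required of the $f_j$. The test can be evaluated on solutions in any $\ell$-fine quotient. Several tests can be combined into one by taking the product of their groups.

An $\ell$-fine functor $W$ \emph{settles} a problem \emph{at order $\ell$} if, for every solution $u$ in $W(X)$ and every test $\Phi$ of order at most $\ell$, there is a solution $u'$ in $F(X)$ with $\Phi(u') = \Phi(u)$. Every functor that covers $W$ then settles the problem as well. The main result of this section is the following.

\begin{theorem}
\label{thm:lifting}
For all $\kappa \ge 0$ and $\ell \ge 1$, there is an admissible functor that settles at order $\ell$ every problem of complexity at most $\kappa$ and length at most $\ell$.
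\end{theorem}

It is essential for the induction that the functor does not depend on $\pi$ or $X$. We will use three elementary observations.

First, if $\gamma = \delta_1 \cdots \delta_j$, then $u(\gamma)$ is the product of the images of the $u(\delta_i)$ under the automorphisms $\rho(\delta_1 \cdots \delta_{i-1})$. So a test can be rewritten, without changing $Q$, in terms of any symmetric generating set of the groupoid.

Second, we may merge two adjacent arcs by deleting a point of $P$, or subdivide an arc according to a factorization of its value. The solutions and tests of the old and new problems correspond. Merging does not increase the length.

Third, given $g : P \to \pi$, we may replace $\rho(\gamma)$ by $g(p)\rho(\gamma)g(p')^{-1}$ and $u(\gamma)$ by its image under $g(p)$, for each path $\gamma$ from $p$ to $p'$. For a suitable $g$, the new $\rho$ takes values in the image of the loops at one point of $P$, and we may replace $\pi$ by this subgroup. Thus every problem is equivalent to one of the same length in which $\rho$ maps the loops at a point onto $\pi$. We call such a problem \emph{full}. In a full problem $\pi$ is finitely generated.

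\subsection{Graded Problems}

A problem is \emph{$\ell$-graded} if there are a homomorphism $\varphi : \pi \to \Z$, an element $\tau \in \pi$ with $\varphi(\tau) = 1$, and a grading of $X$ with $\sigma X_i = X_{i + \varphi(\sigma)}$ for all $\sigma \in \pi$, such that the following hold.
\begin{enumerate}
\item[(G1)] The map $\varphi\rho$ is nonzero on some loop.
\item[(G2)] The value of each arc is $\tau^{\pm 1}$, or an element of $\pi_0 = \ker\varphi$, or $x^{\pm 1}$ with $x \in X_1$. The arcs with value $\tau^{\pm 1}$ are disjoint closed intervals.
\item[(G3)] Call the components of the complement of these intervals in $\partial Y$ \emph{segments}. Each segment carries at most $\ell$ letters, and at most $\ell$ segments have a $\tau$ at one end and a $\tau^{-1}$ at the other.
\end{enumerate}
The length of an $\ell$-graded problem may be arbitrarily large. This will matter in Section \ref{sec:kneser}.

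\begin{prop}
\label{prop:graded}
Suppose that Theorem \ref{thm:lifting} holds for $\kappa-1$ and all $\ell$. Then for each $\ell \ge 1$ there is an admissible functor that settles at order $\ell$ every $\ell$-graded problem of complexity at most $\kappa$.
\end{prop}

\begin{proof}
Let $\ell' = \max\{2\ell(3\kappa+\ell),\, 2^{\kappa+1}\ell^2\}$, and let $W$ be the functor given by Theorem \ref{thm:lifting} for $\kappa-1$ and $\ell'$. We show that $W^\sharp$ has the required property.

Fix an $\ell$-graded problem and a test $\Phi$, with group $Q$. The groups $L_N$ for the given grading are $\ell$-fine by Lemma \ref{lem:retract}(3), and $\pi$ acts on them. A solution in $W^\sharp(X)$ maps to a solution in $L_\infty$. The groupoid $\Pi(Y,P)$ is free and there are only finitely many boundary conditions, so this solution lifts to some $L_N$. It therefore suffices to show that a solution $u$ in $L_N$, with $N \ge 1$, yields a solution in $L_{N-1}$ with the same value of $\Phi$.

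\textsc{Step 1.} We cut the surface. Let $V = V(X_1, \dots, X_N)$ and use the notation of Section \ref{sec:windows}. When $N = 1$, put $A = B = 1$ and $H = F(X_1)$. The group $L_N \rtimes \pi$ is the HNN extension of $V \rtimes \pi_0$ in which $\tau$ conjugates $\hat A$ to $\hat B$. Apply Lemma \ref{lem:cut} to $h = u\rho$. This extends $u$ and $\rho$ to $\Pi(Y,P^+)$.

Let $Z$ be a piece. Since $\varphi\rho$ vanishes on the loops in $Z$, (G1) and Lemma \ref{lem:complexity} give $\kappa(Z) \le \kappa-1$. Let $m_Z$ be the number of sides of rectangles in $\partial Z$. Then
\[
\chi(Y) = \sum_Z \big(\chi(Z) - m_Z/2\big).
\]
By (G1), $Y$ is not a disc, so a term of this sum is positive only when $Z$ is a disc with $m_Z = 1$. The boundary of such a disc contains a segment joining the two ends of one rectangle, and these ends have opposite values. By (G3), the positive terms total at most $\ell/2$. Hence every piece has $m_Z \le 2 + \ell - 2\chi(Y) \le 2\kappa + \ell$. As $\partial Z$ has at most $\kappa$ components, it contains at most $3\kappa+\ell$ sides of bands and at most $3\kappa+\ell$ segments.

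\textsc{Step 2.} We change $h$ on the pieces. Rewrite $\Phi$ in terms of crossings, on which $u = 1$, and paths in pieces, on which $u$ takes values in $V$. The expression also makes sense if $u$ takes values in $H$ on some of the pieces.

Fix a piece $Z$. The image under $h$ of each arc of $\partial Z$ has a preferred lift to $\hat H$. If $N \ge 2$, this is because it lies in $\hat A$ or $\hat B$. If $N = 1$, it is because the image lies in $\pi_0$ or is a prescribed letter $x^{\pm 1}$. We claim that the restriction of $h$ to $Z$ can be replaced by a homomorphism to $\hat H$ that takes these preferred values on $\partial Z$, has the same projection to $\pi_0$, and leaves the value of $\Phi$ unchanged. Regard the factors of $\Phi$ that come from the other pieces as constants, so that $\Phi$ becomes a test $\Phi_Z$ on $Z$.

If $N = 1$ then $V = W(X_1)$, and $u$ solves a problem on $Z$ for the $\pi_0$-set $X_1$. By Step 1 and (G3), its length is at most $\ell'$. The claim follows from the choice of $W$.

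Suppose that $N \ge 2$. Since $V \rtimes \pi_0 \le W(X') \rtimes \hat\Gamma$, we can write $h = u'\rho'$ on $Z$, with $u'$ in $W(X')$ and $\rho'$ in $\hat\Gamma$. The $\hat\Gamma$-set $X'$ is good by Lemma \ref{lem:good}(3). Give each arc of $\partial Z$ the value obtained by applying $\iota$ to its preferred lift. This value is even. It involves no letters for an arc in a segment, and at most two for the side of a band. Thus $u'$ solves a problem on $Z$ of complexity at most $\kappa-1$ and length at most $\ell'$.

We impose two tests on this problem. The first records the parity of $u'$ on paths that represent a basis of $H_1(Z,\partial Z;\Z/2)$. It has order at most $2^\kappa$. It vanishes on our solution, and any solution on which it vanishes is even on every path. For the second, write $\rho'(\gamma) = g_\gamma\,\rho(\gamma)$ with $g_\gamma \in \Gamma$. In $\Phi_Z$, replace each constant $q$ by $(q,q)$, and each factor $f(u(\gamma))$ by $\Theta_f(u'(\gamma))\,\Theta_f(g_\gamma)$. The result is a test of order at most $2\ell^2$, and by Lemma \ref{lem:retract} the first coordinate of its value is $\Phi_Z(u)$.

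By the choice of $W$, there is a solution $u''$ in $F(X')$ on which both tests have the same values as on $u'$. Then $r \circ (u''\rho')$ is a well-defined homomorphism to $\hat H$, and Lemma \ref{lem:retract}(1) and (2) show that it satisfies the claim. We make this replacement for each piece in turn.

\textsc{Step 3.} We glue the pieces. There is a natural map $\hat H \to L_{N-1} \rtimes \pi$, and in its target $\tau$ conjugates $\hat A$ to $\hat B$ by the same isomorphism as in $L_N \rtimes \pi$. So the new homomorphisms on the pieces, with the old values on the crossings, satisfy the relation of every band. They define a homomorphism $\Pi(Y,P^+) \to L_{N-1} \rtimes \pi$. Its restriction to $\Pi(Y,P)$ gives a solution in $L_{N-1}$ with the same value of $\Phi$.
\end{proof}

\subsection{The General Case}

To reduce to graded problems we will treat one orbit of letters at a time, so we need a bound on the number of orbits. The next lemma uses the polynomial argument that Barrington, Straubing and Th\'erien \cite{BST} apply to programs over nilpotent groups.

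\begin{lemma}
\label{lem:orbits}
Let $W$ be $\ell$-fine, let $u$ be a solution in $W(X)$ of a problem of length at most $\ell$, and let $\Phi$ be a test of order at most $\ell$. Then there are a union $X^\circ \subset X$ of at most $2\ell$ orbits, containing the letters of the words $c_\alpha$, and a solution $u^\circ$ in $W(X^\circ)$ with $\Phi(u^\circ) = \Phi(u)$.
\end{lemma}

\begin{proof}
Choose words for the elements $u(\gamma_j)$ that appear in $\Phi$. Let $O_1, \dots, O_n$ be the orbits that occur in these words but in no $c_\alpha$. For $\epsilon \in \mathbb{F}_2^n$, let $u_\epsilon$ be the solution obtained by keeping the orbits that occur in the $c_\alpha$ and the orbits $O_i$ with $\epsilon_i = 1$, and killing all other letters.

In the group algebra $\mathbb{F}_2[Q]$, the element $\Phi(u_\epsilon)$ is a product of constants and of factors $1 + \epsilon_i(q-1)$ with $q \in Q$. Since $Q$ is a $2$-group, its augmentation ideal is nilpotent. The ideal has dimension less than $\ell$, so its $\ell$th power is zero. The coefficient of the group element $\Phi(u)$ in $\Phi(u_\epsilon)$ is therefore given by a multilinear polynomial in $\epsilon$ of degree less than $\ell$. This polynomial is nonzero at $(1, \dots, 1)$. Choose one of its monomials of least degree, and set exactly the variables of that monomial equal to $1$. At this point the polynomial equals $1$, so $\Phi(u_\epsilon) = \Phi(u)$.
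\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lifting}]
We use induction on $\kappa$. There are no problems of complexity $0$. So let $\kappa \ge 1$, and let $U$ be the functor given by Proposition \ref{prop:graded} for $(\ell+\kappa)$-graded problems.

Consider a problem of complexity at most $\kappa$ and length at most $\ell$ that has $\varphi$, $\tau$ and a compatible grading, and satisfies (G1). We note that $U$ settles it at order $\ell$. Indeed, merge arcs until each boundary circle is a single arc. Every letter is conjugate by a power of $\tau$ to a letter of $X_1$. So the values of the circles can be written using, in total, at most $\ell$ letters of $X_1^{\pm 1}$ and at most $\ell+\kappa$ elements of $\pi$. Write each of the latter as $\sigma\tau^j$ with $\sigma \in \pi_0$, subdivide accordingly, and separate the $\tau^{\pm 1}$ by arcs with value $1$. The resulting problem is $(\ell+\kappa)$-graded.

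We now find, by induction on $m$, an admissible functor $W_m$ that settles at order $\ell$ all full problems of complexity at most $\kappa$ and length at most $\ell$ in which $X$ has at most $m$ orbits. By Lemma \ref{lem:orbits}, $W_{2\ell}$ will satisfy the theorem. Take $W_0 = \mathrm{Nil}_\ell$. For $m \ge 1$, let $W'$ be an admissible functor that covers $W_{m-1}$, $\mathrm{Nil}_\ell$, and the functor given by the theorem for $\kappa-1$ and $\ell$. Put $W_m = U \circ W'$. Let $u$ be a solution in $W_m(X)$ of such a problem, and let $\Phi$ be a test.

\textsc{Case 1.} Some letter $x$ is not fixed by $\pi$. Let $O$ be its orbit, and put
\[
X^* = X \setminus O, \qquad G = W'(X^*), \qquad \wt\pi = G \rtimes \pi, \qquad \wt X = G \times O.
\]
The $\wt\pi$-set $\wt X$ is good by Lemma \ref{lem:good}(3). Sending $(g,y)$ to $gyg^{-1}$ identifies $F(\wt X) \rtimes G$ with $F(O) * G$. Killing letters in the definition of $U \circ W'$ gives a $\pi$-equivariant map $W_m(X) \to U(\wt X) \rtimes G$. So the image of $u\rho$ in $U(\wt X) \rtimes \wt\pi$ has the form $\wt u\wt\rho$, where $\wt u$ solves a problem for $\wt\pi$ and $\wt X$. The values of its arcs are the images of the old values, and its length is at most $\ell$. Since $G$ is $\ell$-fine, the homomorphisms in $\Phi$ factor through $F(O) * G$. As the $G$-part of $u$ is recorded in $\wt\rho$, this makes $\Phi$ a test for the new problem.

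By Lemma \ref{lem:good}(1), some surjection $\varphi : \pi \to \Z$ kills the stabilizer of $x$. Extend $\varphi$ to $\wt\pi$ by zero on $G$, and put $(g,\sigma x)$ in $\wt X_{\varphi(\sigma)}$. Condition (G1) holds because the original problem is full. Hence $U$ settles the new problem, and we obtain a solution of the original problem in $F(O) * G$ with the same value of $\Phi$.

The group $(F(O) * G) \rtimes \pi$ is the HNN extension of $G \rtimes \pi$ in which the stable letter $x$ centralizes the stabilizer of $x$ in $\pi$. Subdivide $\partial Y$, without increasing the length, so that the value of each arc is $x^{\pm 1}$, a letter of $(X^*)^{\pm 1}$, or an element of $\pi$, and apply Lemma \ref{lem:cut}. The sides of the bands have values in $\pi$. So on each piece $Z$ we have a solution in $W'(X^*)$ of a problem of length at most $\ell$. By Lemma \ref{lem:complexity}, either $\kappa(Z) \le \kappa-1$, or $\kappa(Z) = \kappa$ and this problem is full with at most $m-1$ orbits. In both cases $W'$ settles it.

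As in Step 2 of Proposition \ref{prop:graded}, we replace the solutions on the pieces one at a time by solutions in $F(X^*)$, keeping the value of $\Phi$. The relations of the bands still hold in $F(X) \rtimes \pi$, so the pieces glue to a solution in $F(X)$.

\textsc{Case 2.} The group $\pi$ fixes every letter. Then solutions are just homomorphisms with $u(\alpha) = c_\alpha$. Let $G = W'(X)$, and let $\bar u$ be the image of $u$ in $G$.

Suppose first that $\bar u$ is trivial on all loops. Then there is $g : P \to G$ with $\bar u(\gamma) = g(p)^{-1}g(p')$ for each path $\gamma$ from $p$ to $p'$. The product of the $c_\alpha$ around a boundary circle has length at most $\ell$ and dies in $\mathrm{Nil}_\ell(X)$, so it is trivial in $F(X)$. Lift $g$ to $F(X)$ at one point of each circle, and extend the lift around the circle using the $c_\alpha$. This defines a solution in $F(X)$ that maps to $\bar u$. It has the same value of $\Phi$ because $G$ is $\ell$-fine.

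Otherwise, let $\wt X = G \times X$. Since $W_m(X) \le U(\wt X) \rtimes G$, we can write $u = \wt u \bar u$. Here $\wt u$ solves a problem of length at most $\ell$ for the good $G$-set $\wt X$, with $\bar u$ in the role of $\rho$. Pull $\Phi$ back along the letter map $(g,y) \mapsto y$. After we make this problem full, its group is nontrivial and acts freely on $\wt X$. Lemma \ref{lem:good}(1) gives a surjection $\varphi$ onto $\Z$, and freeness gives a compatible grading. So $U$ provides a solution in $F(\wt X)$ with the same value of the test. Its image under $(g,y) \mapsto y$ is the required solution in $F(X)$.
\end{proof}

In particular, the conclusion of Proposition \ref{prop:graded} holds for every $\kappa$.

\section{Kneser's Inequality in Amenable Groups}
\label{sec:kneser}

Let $\Sigma$ be the closed surface of genus two. By Kneser's inequality, a surface $Y$ that represents $n[\Sigma]$ has $\chi_-(Y) \ge 2n$. For bounded $n$, this remains true in an amenable group.

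\begin{theorem}
\label{thm:kneser}
For every $k \ge 1$ there are an elementary amenable group $G$ and a homomorphism $\theta : \pi_1\Sigma \to G$ with the following property. If $1 \le n \le k$ and a closed, possibly disconnected, surface $Y \to K(G,1)$ represents $n\,\theta_*[\Sigma]$, then $\chi_-(Y) \ge 2n$.
\end{theorem}

For large $k$ the group $G$ cannot be finite. This follows from the theorem of Nikolov and Segal quoted in Section \ref{sec:intro}, applied to a Schur cover of the image of $\theta$.

We view $\Sigma$ as the double of a pair of pants, and treat the pants first. Their fundamental group is free on $g_1$ and $g_2$, with boundary classes $g_1$, $g_2$ and $g_3 = (g_1g_2)^{-1}$. Let $E$ be a quotient of this group with abelianization $\Z^2$. A \emph{marked surface} is a connected surface $Z \to K(E,1)$ in which each boundary circle has been given a type $i \in \{1,2,3\}$ and is freely homotopic to a power of $g_i$. We write $d(Z)$ for the sum of the exponents of the circles of type $1$.

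\begin{lemma}
\label{lem:pants}
For each $\kappa$, the group $E$ can be chosen to be elementary amenable and residually $p$ for every $p$, and so that $\chi_-(Z) \ge |d(Z)|$ for every marked surface $Z$ with $\kappa(Z) \le \kappa$.
\end{lemma}

\begin{proof}
Let $\pi = \langle \tau \rangle$ act on $X = \Z$ by translation. This action is good, and $X$ is graded by $X_i = \{i\}$. If $x$ is the letter in $X_1$, then $F(X) \rtimes \pi$ is free on $g_1 = \tau$ and $g_2 = x\tau$. Let $U$ be the functor given by Proposition \ref{prop:graded} for $\kappa$ and $\ell = 1$, and put $E = U(X) \rtimes \pi$. Identifying all the letters shows that $E$ has abelianization $\Z^2$, and $E$ is residually $p$ by Lemma \ref{lem:good}(4).

Let $Z$ be a marked surface with $\kappa(Z) \le \kappa$ and $d(Z) \ne 0$. It gives a solution in $U(X)$ of a problem in which each boundary circle reads a power of $\tau$, $x\tau$ or $\tau x\tau$. In each of these words the $\tau$'s all have the same sign, and there is at most one letter between consecutive ones. Since $d(Z) \ne 0$, condition (G1) holds. So after subdivision the problem is $1$-graded, however large the exponents are, and it has a solution in $F(X)$. This solution defines a map of degree $d(Z)$ from $Z$ to the pants, taking boundary to boundary. Now apply Kneser's inequality.
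\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kneser}]
Let $\kappa = 3k+1$, let $M \ge 2k$ be a power of $2$, and let $\ell = (2M)^{2k}$. Take $E$ from Lemma \ref{lem:pants} and $W$ from Theorem \ref{thm:lifting}. Each $g_i$ is primitive in $H_1(E)$, so $\langle g_i \rangle$ is a retract of $E$. By Lemma \ref{lem:good}(2), the $E$-set
\[
X = E/\langle g_1 \rangle \sqcup E/\langle g_2 \rangle \sqcup E/\langle g_3 \rangle
\]
is good. The group $F(X) \rtimes E$ is the HNN extension of $E$ with three stable letters $s_i$, where $s_i$ centralizes $g_i$.

Let $D$ be the dihedral group $\Z/M \rtimes \{\pm 1\}$. Define $\delta : W(X) \rtimes E \to D$ by sending $E$ to the identity, $s_1$ to the reflection $(1,-1)$, and $s_2$ and $s_3$ to the reflection $(0,-1)$. This is well defined because $W$ is $\ell$-fine. Let $G = \delta^{-1}(\Z/M)$, which is elementary amenable. There are two classes $\beta, \xi \in H^1(G;\Z/M)$ that we will use. The class $\beta$ is the restriction of $\delta$, and $\xi$ is pulled back from a homomorphism $E \to \Z/M$ that sends $g_1$ to $1$.

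Suppose that $Y$ is a closed connected surface of positive genus, and that $h : \pi_1Y \to F(X) \rtimes E$ induces a map to $G$. Lemma \ref{lem:cut} cuts $Y$ along annuli into marked surfaces, none of which is a disc. The value of $\delta h$ on a loop is the product of the reflections assigned to the annuli that it crosses. So every loop crosses an even number of annuli, and we can color the pieces black and white so that each annulus has one side of each color. Moreover, up to a global sign, $\beta$ counts the crossings of type $1$ annuli from black to white, minus those from white to black. Hence $\beta$ is Poincar\'e dual, up to sign, to the type $1$ boundary of the black pieces. Therefore
\begin{equation}
\label{eq:cup}
\langle \beta \cup \xi, [Y] \rangle \equiv \pm d \pmod M, \qquad \text{where} \quad d = \sum_{Z \text{ black}} d(Z) = -\sum_{Z \text{ white}} d(Z).
\end{equation}

Write $\Sigma$ as two pairs of pants joined by three annuli. Map both pairs of pants to $K(E,1)$ by the quotient map, and map the $i$th annulus across the edge cylinder of $s_i$. Every loop in $\Sigma$ crosses an even number of annuli, so this defines $\theta : \pi_1\Sigma \to G$. The computation above gives $\langle \beta \cup \xi, \theta_*[\Sigma] \rangle = \pm 1$.

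Now let $Y$ represent $n\,\theta_*[\Sigma]$ with $1 \le n \le k$, and suppose that $\chi_-(Y) < 2n$. Discard the spheres, and let $Y_j$ be one of the other components. Its genus is at most $k$. Remove an open disc from $Y_j$. The homomorphism to $G \le W(X) \rtimes E$ then gives a solution of a problem of complexity at most $\kappa$ and length $0$, whose single arc has value $1$. The values of $\delta$ on a generating set of at most $2k$ loops form a test of order at most $\ell$. By Theorem \ref{thm:lifting}, there is a homomorphism $h_j : \pi_1Y_j \to F(X) \rtimes E$ with the same images in $E$ and in $D$ as the given one. In particular, it pulls back $\beta$ and $\xi$ to the same classes.

Let $d_j$ be the integer that \eqref{eq:cup} assigns to $h_j$. By Lemma \ref{lem:complexity} the pieces of $Y_j$ have complexity at most $\kappa$. Applying Lemma \ref{lem:pants} to the pieces of both colors gives $\chi_-(Y_j) \ge 2|d_j|$. On the other hand, $\sum_j \pm d_j \equiv \pm n \pmod M$, and $n \le M/2$, so $\sum_j |d_j| \ge n$. Hence $\chi_-(Y) \ge 2n$, a contradiction.
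\end{proof}

\section{Growth of Genus and Commutator Length}
\label{sec:growth}

It remains to combine the groups of Theorem \ref{thm:kneser} without losing amenability. We use a diagonal product, in the manner of \cite{Neumann, BZ}. The $m$th group is attached to a subgroup of index $4m^2$, in such a way that short relations do not see it. This divides the genus bound by a multiple of $m^2$. The loss is harmless, because $k$ can be chosen after $m$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Delta = \langle a,b \mid [a,b]^2 \rangle$. This is the fundamental group of the orbifold $O$ consisting of the torus $\R^2/\Z^2$ with a cone point of order two at the origin. By Hopf's formula the relator defines a class $\alpha_0 \in H_2(\Delta;\Z)$. Rationally, $\alpha_0$ is twice the fundamental class of $O$.

Let $a$ and $b$ act on four points by $(1234)$ and $(13)$. Then $[a,b]$ acts as $(13)(24)$, which has no fixed point. So a point stabilizer is a torsion-free subgroup of index four. Its Euler characteristic is $4\chi(O) = -2$, and we identify it with $\pi_1\Sigma$.

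For $m \ge 1$, let $\Delta_m$ be the kernel of $\Delta \to (\Z/m)^2$. It is the fundamental group of $\R^2/m\Z^2$ with $m^2$ cone points. Erasing all of these except the origin, and rescaling, gives a surjection $\psi_m : \Delta_m \to \Delta$. Let $\Lambda_m = \psi_m^{-1}(\pi_1\Sigma)$, which has index $4m^2$ in $\Delta$. The map $\psi_m : \Lambda_m \to \pi_1\Sigma$ is induced by an orientation-preserving homeomorphism of underlying surfaces. Since the transfer takes fundamental classes to fundamental classes,
\begin{equation}
\label{eq:transfer}
(\psi_m)_*\big(\operatorname{tr}^{\Delta}_{\Lambda_m} \alpha_0\big) = 2[\Sigma].
\end{equation}
This holds integrally, because $H_2(\Sigma;\Z)$ is torsion-free.

Choose $n_1 < n_2 < \cdots$ so that $f(n) \le n/(2m^2)$ for all $n \ge n_m$. Let $\theta_m : \pi_1\Sigma \to G_m$ be given by Theorem \ref{thm:kneser} with $k = 2n_{m+1}$. Let $K_m$ be the intersection of the $\Delta$-conjugates of the kernel of $\theta_m\psi_m : \Lambda_m \to G_m$. Define
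\[
G = \Delta \Big/ \bigcap_{m \ge 1} K_m,
\]
and let $\alpha$ be the image of $\alpha_0$.

\textsc{Step 1.} The group $G$ is elementary amenable. Each $\Delta/K_m$ is elementary amenable, since a subgroup of finite index embeds in a finite power of $G_m$. As $\Delta/[\Delta,\Delta] = \Z^2$, it suffices to show that each finitely generated subgroup $S \le [\Delta,\Delta]$ has elementary amenable image in $G$.

The group $[\Delta,\Delta]$ is the fundamental group of the plane with cone points at $\Z^2$, and $S$ is carried by a disc of some radius $R$. Every $\Delta$-conjugate of $S$ is carried, up to a change of basepoint, by a translate of this disc. If $m > 2R$, then each translate contains at most one point of $m\Z^2$. So $\psi_m$ maps every conjugate of $S$ to a group of order at most two, and $[S,S] \le K_m$. The image of $S$ in $G$ therefore embeds in the product of an abelian group with the finitely many groups $\Delta/K_m$, $m \le 2R$.

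\textsc{Step 2.} The genus bound holds. Let $n \ge n_1$, and choose $m$ with $n_m \le n < n_{m+1}$. Let $Y$ be a connected surface of genus $g$ that represents $n\alpha$. The image of $\Lambda_m$ in $G$ has index $4m^2$, and $\theta_m\psi_m$ factors through it. Let $\wt Y \to Y$ be the corresponding cover of degree $4m^2$, which may be disconnected. By \eqref{eq:transfer} and naturality of the transfer, $\wt Y$ represents $2n\,(\theta_m)_*[\Sigma]$ in $H_2(G_m;\Z)$. Theorem \ref{thm:kneser} gives
\[
4m^2\,\chi_-(Y) = \chi_-(\wt Y) \ge 4n.
\]
Hence $g \ge \chi_-(Y)/2 \ge n/(2m^2) \ge f(n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cl}]
Let $G$ and $\alpha$ be constructed as above for the function $1 + \max\{f(2n), f(2n+1)\}$. Write $G = F/R$ with $F = F(\{a,b\})$, and let $\wt G = F/[F,R]$. This is a central extension of $G$, so it is elementary amenable. Hopf's formula identifies $H_2(G;\Z)$ with a central subgroup of $\wt G$, and identifies $\alpha$ with $[a,b]^2$. An expression for $[a,b]^{2n}$ as a product of $g$ commutators in $\wt G$ defines a surface of genus $g$ in $K(G,1)$ that represents $n\alpha$. So $\cl([a,b]^{2n}) \ge \genus(n\alpha)$ and $\cl([a,b]^{2n+1}) \ge \genus(n\alpha) - 1$, which proves the first statement.

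For the second, take $f(n) = \sqrt n$. The abelianization of $\wt G$ is $\Z^2$, because $\bigcap K_m \le \bigcap \Delta_m = [\Delta,\Delta]$. So if a product of $j$ conjugates of $a^{\pm 1}$ and $b^{\pm 1}$ lies in $[\wt G,\wt G]$, then its factors can be removed in pairs at the cost of one commutator for each pair. Thus $\langle [a,b] \rangle$ is unbounded in the bi-invariant word metric. But every homogeneous quasimorphism on an amenable group is a homomorphism (see \cite{Calegari}), and so vanishes on $[a,b]$.
\end{proof}

The passage to subgroups of growing index cannot be omitted, as the following consequence of Theorem \ref{thm:kneser} shows.

\begin{corollary}
\label{cor:product}
There is a Cartesian product of countably many elementary amenable groups that has a second homology class of positive Gromov norm. In particular, its second bounded cohomology is nonzero.
\end{corollary}

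\begin{proof}
The Gromov norm of an integral class $\alpha$ is the infimum of $2\chi_-(Y)/n$ over the closed surfaces $Y$ that represent $n\alpha$ with $n \ge 1$ (see \cite{Calegari}). Let $\alpha$ be the image of $[\Sigma]$ under $(\theta_m)_m : \pi_1\Sigma \to \prod_m G_m$. Projecting to $G_m$ for large $m$ shows that $\chi_-(Y) \ge 2n$ whenever $Y$ represents $n\alpha$. So $\alpha$ has norm at least $4$, and by duality \cite{Gromov} it pairs nontrivially with a bounded class.
\end{proof}

The construction of Section \ref{sec:windows} adds a new layer to $V(X_1, \dots, X_N)$ each time $N$ increases, and it uses infinitely many relations. So our methods do not answer the question of Section \ref{sec:intro} for solvable groups, or for finitely presented amenable groups.

\end{document}
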